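\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\SLC}{SLC}
\DeclareMathOperator{\LZC}{LZC}
\DeclareMathOperator{\sZLC}{sZLC}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stringological sequence prediction under adversarial noise:\\
efficient algorithms that compete with\\ the nearest repetitive sequence}
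\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an efficient algorithm that predicts an arbitrary sequence almost as well as the best highly repetitive sequence chosen in hindsight. If the input has length $n$ and differs in $k$ positions from some word with a straight-line program of size $m$, then the algorithm makes at most $k+\tilde O(m+m^{1/6}k^{5/6})$ mistakes in expectation. It is not told $m$ or $k$. A variant makes at most $(1+\varepsilon)k+\tilde O(m/\varepsilon^5)$ mistakes, using $\poly(m,1/\varepsilon,\log n)$ space and time per symbol however large $k$ is. In particular, automatic sequences and characteristic words can be predicted with an asymptotically optimal number of mistakes, in quasilinear time and polylogarithmic space, under any amount of adversarial corruption. The first bound extends in polynomial time to synchronous zipline programs. Under the standard hardness conjecture for tensor PCA, no polynomial-time predictor can lower the exponent $5/6$ below $3/4$, although $1/2$ is statistically possible.
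\end{abstract}

\section{Introduction}

A theory of induction has to say what happens when the data are simple only approximately. Solomonoff induction does: its guarantees cover noisy sources as well as deterministic ones. \citet{Kosoy2026a,Kosoy2026b,Kosoy2026c} has begun to develop a tractable counterpart to that theory, in which Kolmogorov complexity is replaced by measures from stringology. The central measure is the straight-line complexity $\SLC(x)$, the size of the smallest grammar that generates just the word $x$. Kosoy's LZP predictor makes $O(\SLC(x)\log n)$ mistakes on a word of length $n$, and runs directly on the compressed history.

These guarantees are stated in terms of the complexity of the observed word, and noise destroys low complexity. Flip a random one percent of the bits of the Fibonacci word. Its complexity rises from $O(\log n)$ to order $n/\log n$, the mistake bound becomes trivial, and the compressed history takes linear space. Yet an observer who knows the underlying word is right $99$ percent of the time. We want a predictor that
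\begin{itemize}
\item assumes nothing about the observed sequence;
\item is nearly as accurate as an observer who knows the best repetitive approximation to it;
\item uses time and memory governed by the complexity of that approximation.
\end{itemize}

Formally, the predictor sees an arbitrary $x\in\Sigma^n$ and is compared with every $y\in\Sigma^n$. Let $m=\SLC(y)$, and let $k$ be the Hamming distance between $x$ and $y$. An observer who predicts according to $y$ makes $k$ mistakes. Exponential weighting over all grammars makes $k+\tilde O(m+\sqrt{mk})$, but takes time exponential in $m$.

We construct an efficient predictor, \emph{Residual Plurality} (RP), with
\[
k+\tilde O\big(m+m^{1/6}k^{5/6}\big)
\]
expected mistakes for all $y$ at once (Theorem~\ref{thm:main}). The coefficient of $k$ is exactly one, which matters: over a binary alphabet, a coefficient of two would be no better than guessing once a quarter of the symbols are corrupted. If the coefficient is relaxed to $1+\varepsilon$, the space and the time per round become $\poly(m,1/\varepsilon,\log n)$ on \emph{every} input (Theorem~\ref{thm:budget}). So the predictor works in compressed space even when the data are incompressible.

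The algorithm never looks for $y$. It keeps its prediction errors, or \emph{residuals}, from correlating positively with shifted copies of the data and of the residuals themselves. There are only polynomially many shifts. Our main combinatorial result is that controlling them also controls the correlation of the residuals with each of the exponentially many words that have a small grammar. Approximate pattern matching on compressed strings then handles all shifts in polylogarithmic time.

The same argument gives a polynomial-time predictor for synchronous zipline programs, which cover right-to-left automatic and mix-automatic sequences (Theorem~\ref{thm:zip}). We also show that noise creates a gap between statistics and computation that is absent for $k=0$. If tensor PCA is hard below its conjectured threshold, polynomial-time predictors cannot have regret $\poly(m)\,k^{3/4-\gamma}$ for any $\gamma>0$ (Theorem~\ref{thm:lower}). We do not determine the optimal exponent within $[3/4,5/6]$, and our running times are polynomials of high degree.

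\subsection{Related Work}

The framework is that of \citet{Kosoy2026a}. Its sequels treat right-to-left automaticity, arithmetic repetition complexity and zipline programs \citep{Kosoy2026b,Kosoy2026c}, and \citet{Avnery2026} speeds up LZP. All of these bound mistakes by the complexity of the observed word. To our knowledge, no efficient predictor was known whose regret against all words with small grammars is $\poly(m)\,n^{1-\Omega(1)}$.

Three lines of work on arbitrary sequences come closest.
\begin{itemize}
\item \citet{Feder1992} compete with finite-order Markov predictors, with regret $O(n/\sqrt{\log n})$ for each fixed order. This does not improve when the noise is sparse, and their LZ78-based predictor needs polynomial memory.
\item Algorithms that track a changing expert \citep{Bousquet2002} pay for every switch. Viewed as a sequence of constant experts, a word with a grammar of size $O(\log n)$ can switch $\Omega(n)$ times.
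\item If $y$ is automatic in a known base, it can be folded into a matrix with few distinct rows. Online matrix prediction \citep{Hazan2012} then gives regret $\tilde O(n^{3/4})$ with polynomial resources. This needs the repeats to lie on a known grid, which fails for general grammars.
\end{itemize}

Several of our tools are standard. Choosing a forecast so that a weighted family of tests cannot profit is \emph{defensive forecasting} \citep{Vovk2005}, which goes back to \citet{Blackwell1956}. Our multiplicative weights are those of \citet{CesaBianchi2007}, and starting fresh weights at many times is a device from adaptive regret \citep{Hazan2009}. Deriving loss bounds from calibration and from small correlation with the comparators is the method of \citet{Gopalan2023}; see \citet{Okoroafor2025,Farina2026} for online versions. Those algorithms need to enumerate the comparator class or to call a learner for it, and such a learner is what was missing here. Finally, bounding a correlation by autocorrelations is the idea behind van der Corput's inequality. What is new is the decomposition of a grammar that makes this idea work at every noise level (Lemma~\ref{lem:bundles} and Proposition~\ref{prp:run}), and its implementation in compressed space.

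\section{Setting}

In this section we adapt the framework of \citet{Kosoy2026a} to inputs that are only close to words of low complexity.

\subsection{Preliminaries and Notation}

The alphabet $\Sigma$ is fixed and finite, with $|\Sigma|\ge2$. Words are indexed from $0$, and $x[i:j]=x[i]\cdots x[j-1]$. We write $[n]=\{0,\dots,n-1\}$, and $d_H$ for Hamming distance. The vector $e_a\in\mathbb R^\Sigma$ is the indicator of the letter $a$, and $v(a)$ is the $a$-th coordinate of $v\in\mathbb R^\Sigma$. Inner products and norms are Euclidean. The symbol $\log$ has base $2$, and $\tilde O$ hides powers of $\log n$.

\subsection{The Prediction Protocol}

A predictor $\Pi$ has a state, stored as a binary string. In round $t$ it computes from its state a probability distribution $q_t$ on $\Sigma$ and guesses a letter drawn from $q_t$. It then sees $x[t]$ and updates its state deterministically. Its expected number of mistakes is
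\[
M_\Pi(x)\coloneqq\sum_{t<|x|}\big(1-q_t(x[t])\big),
\]
and $S_\Pi(x)$ is the largest size of its state while reading $x$. The state does not depend on the random guesses. Hence bounds on $M_\Pi(x)$ for all $x$ also hold, in expectation, against an adversary who reacts to past guesses.

The guesses have to be random. A deterministic predictor errs in every round on some binary word, whereas one of the two constant words errs in at most half of the rounds.

\subsection{Efficiency Criteria}

Following \citet{Kosoy2026b}, a predictor is \emph{feasible} if each round takes time polynomial in the size of the state, and $S_\Pi(x)\le\poly(|x|)$. It is \emph{computationally efficient} for a complexity measure $C$ if moreover $S_\Pi(x)\le\poly(C(x),\log|x|)$. We measure statistical performance by the \emph{regret} $M_\Pi(x)-d_H(x,y)$ against words $y$ of the same length as $x$.

\section{Straight-Line Complexity}

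\subsection{Definitions}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule for each nonterminal, so that it generates a single word. Its size is the total length of its right-hand sides, and $\SLC(y)$ is the least size of an SLP for $y$. We write $\LZC(y)$ for the number of factors in the greedy LZ77 factorization of $y$, where a factor may overlap its source. We use three known results.

\begin{fact}[{\citealp[Section 4]{Kosoy2026a}}]\label{fact:basic}
$\LZC(y)\le\SLC(y)$, and every prefix $y'$ of $y$ has $\SLC(y')\le2\SLC(y)$. By symmetry, every factor $y'$ of $y$ has $\SLC(y')\le4\SLC(y)$.
\end{fact}

\begin{fact}[\citealp{Ganardi2021}]\label{fact:balance}
Every word $y$ with $|y|\ge2$ has an SLP of size $O(\SLC(y))$ whose rules have length two and whose derivation tree has depth $O(\log|y|)$.
\end{fact}

\begin{fact}[\citealp{CKW2020}]\label{fact:ckw}
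Given SLPs for a text $T$ and a pattern $P$, and an integer $j>0$, the number of offsets at which $P$ matches $T$ with at most $j$ mismatches can be computed in time polynomial in $j$, $\log(|T|+|P|)$ and the sizes of the SLPs.
\end{fact}

\subsection{An Efficient Predictor}\label{sec:rp}

We first describe a \emph{run} of Residual Plurality, without regard to cost. A run has two parameters: a set $G\ni1$ of positive integers, called \emph{steps}, and a \emph{tolerance} $K\le\infty$. In this section $G=\{1\}$. Other steps are needed only in Section~\ref{sec:zip}.

Let $p_t$ be the uniform distribution on the support of $q_t$. The \emph{residual} of round $t$ is
\[
r_t\coloneqq e_{x[t]}-p_t.
\]
It satisfies $\|r_t\|^2\le2$. The round is \emph{active} if $r_t\ne0$. In an inactive round the predictor is certain of the next letter and is right.

\subsubsection{Tests}

A \emph{test} $\tau$ has a \emph{rate} $\eta_\tau$ and proposes a vector $f_{\tau,t}$ in each round. Its \emph{weight} at the start of round $t$ is
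\[
w_{\tau,t}\coloneqq\prod_{t'<t}\big(1+\eta_\tau\ip{f_{\tau,t'}}{r_{t'}}\big).
\]
Each active round $s$ gives rise to the following tests, for every rate $\eta$ that is a power of two in $[\frac1{8(s+1)},\frac14]$. A test proposes $0$ in all rounds not mentioned.
\begin{enumerate}
\item For each $h\in G$ and $1\le d\le s$, a \emph{copy test} proposes $e_{x[t-d]}$ in the rounds $t=s+h,s+2h,\dots$. Once $x[t-d]\ne x[t]$ has occurred in more than $K$ inactive rounds of this progression, the test is \emph{dropped} and proposes $0$ from then on.
\item For each $h\in G$ and $1\le d\le s$, an \emph{echo test} proposes $r_{t-d}$ in the rounds $t=s+h,s+2h,\dots$.
\item A \emph{calibration test} proposes $-q_t$ in all rounds $t>s$.
\end{enumerate}
One more calibration test, of rate $\frac14$, is present from round $0$. A test \emph{enters} in the first round listed for it.

\subsubsection{Prediction Rule}

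In round $t$, let $W_t$ be the number of earlier active rounds. Take any positive approximations $\tilde w_\tau$ with $|\tilde w_\tau-w_{\tau,t}|\le w_{\tau,t}/(W_t+1)$. Summing over the tests that have entered, put
\[
v\coloneqq\sum_{\tau\text{ copy or echo}}\eta_\tau\tilde w_\tau f_{\tau,t},
\qquad
u\coloneqq\sum_{\tau\text{ calibration}}\eta_\tau\tilde w_\tau>0 .
\]
The prediction is
\begin{equation}\label{eq:predict}
q_t(a)\coloneqq\max\Big(0,\frac{v(a)-\theta}{u}\Big),
\end{equation}
where $\theta$ is the unique number that makes these values sum to $1$. Thus $v(a)$ is the vote for $a$. The letter with the most votes is predicted with certainty if it leads by at least $u$. Otherwise the probability is shared among the leading letters.

\subsubsection{State and Update Rule}

The predictor divides time into \emph{epochs}. An epoch with integer \emph{budget} $\Lambda\ge1$ is a fresh run with $G=\{1\}$ and $K=\Lambda$, applied to the symbols read since the epoch began. It is \emph{complete} as soon as it has had $\Lambda$ active rounds, or the LZ77 factorization of its symbols has more than $\Lambda^2$ factors. The predictor then forgets these symbols and starts the next epoch.

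The state consists of $\Lambda$ in unary, the round number within the epoch, the LZ77 factorization of the epoch, and the triples $(s,x[s],q_s)$ for its active rounds $s$. Appendix~\ref{apx:time} shows how to compute \eqref{eq:predict} from this state without decompressing it.

We write $\RP$ for the predictor whose successive epochs have budgets $1,2,4,\dots$, and $\RP_\Lambda$ for the one whose epochs all have budget $\Lambda$.

\subsection{Bounds}

In the next two theorems $n\ge2$, the words $x,y\in\Sigma^n$ are arbitrary, and
\[
k\coloneqq d_H(x,y),\qquad\mu\coloneqq\SLC(y)\,(\log n)^4 .
\]

\begin{theorem}\label{thm:main}
$\RP$ takes time polynomial in the size of its state in each round, and satisfies the following.
\begin{enumerate}
\item \textbf{Statistical Efficiency:} $M_{\RP}(x)\le k+O(\mu+\mu^{1/6}k^{5/6})$.
\item \textbf{Computational Efficiency:} $S_{\RP}(x)\le\poly(\SLC(y)+k,\log n)$.
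\end{enumerate}
\end{theorem}

Taking $y=x$ recovers the noiseless guarantee of \citet{Kosoy2026a}, with more logarithmic factors in the mistake bound and a larger polynomial bound on the state. A fixed budget removes $k$ from the resource bounds altogether.

\begin{theorem}\label{thm:budget}
There is a constant $C$ such that the following holds for every $\Lambda$.
\begin{enumerate}
\item \textbf{Statistical Efficiency:} If $0<\varepsilon\le1$ and $\Lambda\ge C\mu/\varepsilon^6$, then
\[
M_{\RP_\Lambda}(x)\le(1+\varepsilon)k+\varepsilon\Lambda .
\]
\item \textbf{Computational Efficiency:} On every input, $\RP_\Lambda$ uses $\poly(\Lambda,\log n)$ space and time per round.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:polylog}
There is a single predictor, using polylogarithmic space and time per round, such that for all infinite sequences $x,y$ with $\SLC(y[0:n])=O(\log n)$ it makes at most
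\[
(1+o(1))\,d_H(x[0:n],y[0:n])+O\big((\log n)^7\big)
\]
expected mistakes in the first $n$ rounds.
\end{corollary}

The hypothesis on $y$ holds for all automatic sequences and characteristic words \citep{Kosoy2026a}. It also holds for morphic sequences of exponential growth, since the $j$-th iterate of a morphism has an SLP of size $O(j)$.

The leading constant cannot be improved. If $x$ arises from a binary $y$ by independent flips of probability $\rho<\frac12$, then any predictor makes $\rho n+(1-2\rho)E$ mistakes in expectation, where $E$ is the expected number of guesses that differ from $y$. This identity also shows that our predictors denoise: in Corollary~\ref{cor:polylog} we get $E=o(n)$.

\paragraph{Proof sketch for the mistake bound.}
The rule \eqref{eq:predict} keeps the total weight polynomial, so no test correlates much with the residuals. Given the calibration tests, it then suffices to bound $\sum_tr_t(y[t])$. Fix an integer $R$. We partition almost all positions into $O(mR)$ intervals and group them into \emph{bundles} of at most $R$ intervals on which $y$ reads the same. Each bundle also has an earlier \emph{source} interval with that content. The sources can be chosen to contain only $\tilde O(k/R)$ corrupted positions in total.

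Where the source is uncorrupted, $y$ agrees with a shift of $x$, and a copy test applies. Each corrupted source position contributes a sum of at most $R$ residuals. The echo tests show that the squares of these sums add up to $O(\Lambda)$, as they would for independent residuals, provided $mR^3\log n=O(\Lambda)$. By Cauchy--Schwarz, the regret of an epoch is $\tilde O(\Lambda/\sqrt R)=\tilde O(m^{1/6}\Lambda^{5/6})$. See Appendix~\ref{apx:rp} for the full proof.

\section{Synchronous Ziplines}\label{sec:zip}

We recall a definition from \citet{Kosoy2026b}. A \emph{zipline program} is an SLP with rules of length at least two, in which a rule interleaves its arguments. The rule $A\to B_0\cdots B_{b-1}$ defines $\operatorname{val}(A)[i]=\operatorname{val}(B_{i\bmod b})[\lfloor i/b\rfloor]$, up to the first $i$ for which the right side does not exist. The program is \emph{synchronous} if there is a function $\phi$ on nonterminals, equal to $1$ at the root, such that $\phi(B)=b\,\phi(A)$ whenever $B$ occurs in the rule of $A$ and that rule has length $b$. The measure $\sZLC(y)$ is the least size of a synchronous program whose value has $y$ as a prefix.

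This measure is polylogarithmic on mix-automatic sequences. Up to logarithmic factors it is bounded by right-to-left automaticity in each fixed base, and by layered zipline complexity for each fixed set of arities \citep{Kosoy2026b,Kosoy2026c}. Let $\RP^{\mathrm{zip}}$ perform a single run, with all positive steps allowed and $K=\infty$.

\begin{theorem}\label{thm:zip}
$\RP^{\mathrm{zip}}$ is feasible. For all $n\ge2$ and $x,y\in\Sigma^n$, with $k=d_H(x,y)$ and $\mu=\min(\SLC(y),\sZLC(y))\,(\log n)^4$,
\[
M_{\RP^{\mathrm{zip}}}(x)\le k+O(\mu+\mu^{1/6}k^{5/6}).
\]
\end{theorem}

The proof is in Appendix~\ref{apx:rp}. We claim no compression bound here; the papers just cited have none for $\sZLC$ even without noise. Our method also does not cover the more general arithmetic repetition systems of \citet{Kosoy2026b}, whose copy rules may overlap.

\section{A Computational Lower Bound}

There are $2^{O(m\log m)}$ words with $\SLC$ at most $m$. Exponential weighting therefore has regret $O(m\log m+\sqrt{km\log m})$ against them \citep{CesaBianchi2006}. We show that a feasible predictor is unlikely to match this, even with a much worse dependence on $m$.

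\begin{conjecture}[Hardness of tensor PCA]\label{conj}
Fix an integer $s\ge3$ and $\delta>0$. Let $Z$ be an $N\times\dots\times N$ tensor of order $s$ with independent standard Gaussian entries, let $\xi$ be uniform in $\{\pm1\}^N$, and let $\lambda=N^{-s/4-\delta}$. No randomized polynomial-time algorithm distinguishes $Z$ from $\lambda\xi^{\otimes s}+Z$ with error probability $o(1)$.
\end{conjecture}

The model is due to \citet{Richard2014}. Evidence for the conjecture includes sum-of-squares lower bounds \citep{Hopkins2017}, low-degree lower bounds \citep{Kunisky2019}, and a reduction from a hypergraph planted clique problem to a closely related detection task \citep{Brennan2020}.

\begin{theorem}\label{thm:lower}
Assume Conjecture~\ref{conj}, and let $c,\gamma>0$. No feasible predictor $\Pi$ satisfies
\[
M_\Pi(x)\le d_H(x,y)+O\big(\SLC(y)^c\,n^{3/4-\gamma}\big)
\]
for all $n$ and all binary words $x,y$ of length $n$.
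\end{theorem}

Since $k\le n$, the exponent of $k$ in Theorem~\ref{thm:main} cannot be lowered below $3/4$ under the conjecture. See Appendix~\ref{apx:lower} for the proof.

\appendix

\section{Analysis of RP}\label{apx:rp}

Until Section~\ref{apx:theorems} we consider one run, with steps $G$ and tolerance $K$, on a word $x$ of length $\ell\le n$, where $n\ge2$. Let $W$ be its number of active rounds and $M$ its expected number of mistakes. Inactive rounds contribute nothing to $M$, so $M\le W$. For a set $J$ of rounds, $W(J)$ denotes the number of active rounds in $J$.

\subsection{Correlation with the Tests}

\begin{lemma}\label{lem:tests}
There is $H=O(\log n)$, with $H\ge1$, for which the following holds. Let $J\subseteq[\ell]$ be an arithmetic progression with step in $G$, and let $1\le d\le\min J$. Then
\begin{align}
\sum_{t\in J}\ip{r_{t-d}}{r_t}&\le13\sqrt{H\,W(J)},\label{eq:echo}\\
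\sum_{t\in J}r_t(x[t-d])&\le13\sqrt{H\,W(J)}\quad\text{if $x[t-d]\ne x[t]$ for at most $K$ of the $t\in J$}.\label{eq:copy}
\end{align}
Moreover,
\begin{equation}\label{eq:cal}
-\sum_{t<\ell}\ip{q_t}{r_t}\le13\sqrt{HW}.
\end{equation}
\end{lemma}

\begin{proof}
Every proposal satisfies $|\ip{f_{\tau,t}}{r_t}|\le2$, and every rate is at most $\frac14$. So each factor in a weight lies in $[\frac12,\frac32]$.

We first bound the total weight $\Phi$ of the tests that have entered. By \eqref{eq:predict}, the vector $v-uq_t$ equals $\theta$ on the support of $q_t$ and is at most $\theta$ elsewhere. Hence $\ip{v-uq_t}{p_t}=\theta$, and
\[
\sum_\tau\eta_\tau\tilde w_\tau\ip{f_{\tau,t}}{r_t}=\ip{v-uq_t}{e_{x[t]}-p_t}\le0
\]
whatever $x[t]$ is. The weight update of round $t$ changes $\Phi$ by the same sum with $w_{\tau,t}$ in place of $\tilde w_\tau$. This change is zero in an inactive round, and at most $\Phi/(W_t+1)$ in an active one. The product of the factors $1+1/(W_t+1)$ over the active rounds is $W+1\le n+1$. During the run $O(n^3\log n)$ tests enter, each with weight $1$. Therefore $\Phi=O(n^4\log n)$ at all times, and we choose $H\ge1$ with $\Phi\le e^H$.

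We now prove \eqref{eq:echo}. Write $V=W(J)$. If $V\le H$, the sum is at most $2V\le2\sqrt{HV}$. Otherwise, let $s$ be the $\lceil\sqrt V\rceil$-th active round in $J$, and let $\eta$ be the power of two with
\[
\tfrac18\sqrt{H/V}<\eta\le\tfrac14\sqrt{H/V}.
\]
Since $s+1\ge\sqrt V$, this rate is available at $s$. The rounds of $J$ up to $s$ contribute at most $2\lceil\sqrt V\rceil\le4\sqrt V$. For the later rounds, consider the echo test with parameters $s,d,\eta$ and the step of $J$. Its weight after round $\max J$ is at most $e^H$. Since $\ln(1+z)\ge z-z^2$ for $z\ge-\frac12$,
\[
\sum_{t\in J,\ t>s}\ip{r_{t-d}}{r_t}\le\frac H\eta+4\eta V\le9\sqrt{HV}.
\]
Adding the two parts gives \eqref{eq:echo}. The same argument with a copy test gives \eqref{eq:copy}, because the hypothesis ensures that the test is not dropped within $J$. With $J=[\ell]$ and a calibration test, it gives \eqref{eq:cal}.
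\end{proof}

\subsection{Parses and Bundles}

The following definition isolates what we need from both kinds of program.

\begin{definition}
A \emph{parse} of $y\in\Sigma^\ell$ with steps in $G$ is a rooted tree whose nodes are non-empty subsets of $[\ell]$, with the following properties.
\begin{itemize}
\item The root is $[\ell]$, the leaves are the singletons, and the children of an internal node partition it.
\item Internal nodes have labels from a linearly ordered set, and labels strictly increase from parent to child.
\item Each label $A$ has an integer $b_A$ and a finite or infinite progression $Z_A=\{0,h,2h,\dots\}$ with $h\in G$. Every node $I$ labelled $A$ has at most $b_A$ children and equals $(\min I+Z_A)\cap[\ell]$. The letter $y[\min I+z]$ depends only on $A$ and $z\in Z_A$, whenever it exists.
\end{itemize}
The \emph{size} of the parse is $\sum_Ab_A$. Its \emph{depth} is the largest number of internal nodes on a path from the root.
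\end{definition}

Distinct nodes $I',I$ with the same label are disjoint, since neither is an ancestor of the other. If $d=\min I-\min I'>0$, then
\begin{equation}\label{eq:shift}
t-d\in I'\quad\text{and}\quad y[t-d]=y[t]\qquad\text{for all }t\in I.
\end{equation}

\begin{lemma}\label{lem:parse}
Every non-empty word $y$ of length at most $n$ has a parse with step $1$, size $O(\SLC(y))$ and depth $O(\log n)$. It also has a parse with unrestricted steps, size at most $\sZLC(y)$ and depth at most $\lceil\log n\rceil$.
\end{lemma}

\begin{proof}
A word of length one has a parse of size zero, so assume $|y|\ge2$. In both cases the labels are the nonterminals in topological order, and $b_A$ is the length of the rule of $A$. The first parse is the derivation tree given by Fact~\ref{fact:balance}.

For the second, label the root by the root of a smallest synchronous program. We maintain the invariant that a node labelled $A$ consists of all positions $\rho+i\phi(A)<|y|$ with $i\ge0$, where $\rho$ is its least element, and that $y$ carries $\operatorname{val}(A)[i]$ at these positions. If the rule of $A$ is $B_0\cdots B_{b-1}$, split the node according to $j=i\bmod b$. Discard the empty parts and make the singletons leaves. Any other part carries at least two letters of $\operatorname{val}(B_j)$, so $B_j$ is a nonterminal, and the part has step $b\phi(A)=\phi(B_j)$. Label it $B_j$. The step at least doubles at each level and is less than $n$ at every internal node, which bounds the depth.
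\end{proof}

A \emph{bundle} is a sequence of nodes $S,I_1,\dots,I_j$ with the same label and increasing least elements. We call $S$ its \emph{source} and $I_1,\dots,I_j$ its \emph{members}.

\begin{lemma}\label{lem:bundles}
Suppose that $y\in\Sigma^\ell$ has a parse of size at most $m$ and depth at most $D$. For every set $F\subseteq[\ell]$ and integer $R\ge1$, there is a family of bundles with at most $R$ members each, such that:
\begin{enumerate}
\item The members of all the bundles are pairwise disjoint.
\item The number of members, plus the number of positions that lie in no member, is at most $mR+1$.
\item The sum of $|S\cap F|$ over the sources $S$ of all the bundles is at most $D|F|/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep a set of \emph{pending} nodes, which initially holds only the root, and process the labels in increasing order. When we reach a label $A$, let $N_1,\dots,N_c$ be the pending nodes labelled $A$, sorted by least element. By averaging, there is $U\in\{1,\dots,R\}$ with
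\begin{equation}\label{eq:average}
\sum_{i\equiv U\ (\mathrm{mod}\ R)}|N_i\cap F|\le\frac1R\sum_{i=1}^c|N_i\cap F|.
\end{equation}
For every $i<c$ with $i\equiv U\pmod R$, form the bundle with source $N_i$ and members $N_{i+1},\dots,N_{\min(i+R,c)}$. Each $N_i$ with $i>U$ becomes a member of exactly one bundle. Remove $N_1,\dots,N_c$ from the pending set, and add to it the children of those $N_i$ with $i\le U$. Any of these children that is internal has a larger label, so it is processed later.

At all times, the members and the pending nodes together partition $[\ell]$. At the end only leaves are pending. Label $A$ adds at most $Rb_A$ pending nodes, so at most $mR+1$ nodes are ever pending. This proves the first two claims. For the third, sum \eqref{eq:average} over the labels, and use that each position lies in at most $D$ internal nodes.
\end{proof}

\subsection{Mistake Bound for One Run}

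\begin{proposition}\label{prp:run}
Suppose that $y\in\Sigma^\ell$ has a parse with steps in $G$, size at most $m$ and depth $O(\log n)$, where $m\ge1$. Suppose that $k=d_H(x,y)\le K$. For any $\Lambda\ge\max(W,k)$, put $\Delta=(m(\log n)^4)^{1/6}\Lambda^{5/6}$. Then
\[
M\le k+O(\Delta)\qquad\text{and}\qquad W\le3k+O(\Delta).
\]
\end{proposition}

\begin{proof}
If $\Lambda<mH$, then $M\le W\le\Lambda\le(mH)^{1/6}\Lambda^{5/6}=O(\Delta)$. So assume $\Lambda\ge mH$. Let $D=O(\log n)$, with $D\ge1$, bound the depth, and set
\[
R\coloneqq\big\lfloor(\Lambda/(mH))^{1/3}\big\rfloor\ge1 .
\]
Then $mH\le\Lambda/R^3$, and
\begin{equation}\label{eq:delta}
\Lambda\sqrt{D/R}=O\big(D^{1/2}(mH)^{1/6}\Lambda^{5/6}\big)=O(\Delta).
\end{equation}

\emph{Step 1: the residuals correlate little with $y$.} We claim that
\begin{equation}\label{eq:corr}
\sum_{t<\ell}r_t(y[t])=O(\Delta).
\end{equation}
(Only the upper bound is claimed.) Apply Lemma~\ref{lem:bundles} with $F=\{t:x[t]\ne y[t]\}$. Below, $I$ ranges over all members. They are disjoint and there are at most $2mR$ of them, so Cauchy--Schwarz gives
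\begin{equation}\label{eq:sumroots}
\sum_I\sqrt{H\,W(I)}\le\sqrt{2mRH\Lambda}\le\sqrt2\,\Lambda/R .
\end{equation}
The positions in no member contribute at most $2mR\le2\Lambda/R$ to \eqref{eq:corr}.

For a member $I$ of a bundle $\beta$ with source $S_\beta$, let $d_I=\min I-\min S_\beta$. For $z\in S_\beta$, collect the residuals at the copies of $z$:
\[
g_{\beta,z}\coloneqq\sum_{\substack{I\text{ member of }\beta\\ z+d_I\in I}}r_{z+d_I}.
\]
By \eqref{eq:shift}, each $t\in I$ has $t-d_I\in S_\beta$ and $y[t]=y[t-d_I]$. Therefore
\begin{equation}\label{eq:split}
\sum_I\sum_{t\in I}r_t(y[t])
=\sum_I\sum_{t\in I}r_t(x[t-d_I])
+\sum_\beta\sum_{z\in S_\beta\cap F}\ip{e_{y[z]}-e_{x[z]}}{g_{\beta,z}}.
\end{equation}

Consider the first sum on the right. If $t\in I$ and $x[t-d_I]\ne x[t]$, then $t$ or $t-d_I$ lies in $F$. Since $I$ is disjoint from its source, this happens for at most $k\le K$ values of $t$. So \eqref{eq:copy} applies to every member, and by \eqref{eq:sumroots} the first sum is at most $13\sqrt2\,\Lambda/R$.

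For the second sum, write $I'\prec I$ when $I'$ is an earlier member of the same bundle as $I$. By \eqref{eq:shift}, $z+d_I\in I$ then implies $z+d_{I'}\in I'$. Each $I$ has fewer than $R$ predecessors. Expanding the squares and using \eqref{eq:echo} and \eqref{eq:sumroots}, we get
\begin{align*}
\sum_\beta\sum_{z\in S_\beta}\|g_{\beta,z}\|^2
&=\sum_I\sum_{t\in I}\|r_t\|^2+2\sum_{I'\prec I}\sum_{t\in I}\ip{r_{t-(d_I-d_{I'})}}{r_t}\\
&\le2\Lambda+26R\sum_I\sqrt{H\,W(I)}\ \le\ 39\Lambda .
\end{align*}
The second sum in \eqref{eq:split} has at most $Dk/R$ terms, and $\|e_{y[z]}-e_{x[z]}\|^2=2$ in each. By Cauchy--Schwarz it is at most
\[
\sqrt{2Dk/R}\cdot\sqrt{39\Lambda}\le9\Lambda\sqrt{D/R}.
\]
All three contributions are $O(\Delta)$ by \eqref{eq:delta}, which proves \eqref{eq:corr}.

\emph{Step 2: from correlation to mistakes.} Let $\sigma_t=|\supp q_t|$ and $Q=\sum_t(1-1/\sigma_t)$. Since $p_t(a)\le1/\sigma_t$ for every letter $a$,
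\[
\sum_tr_t(y[t])\ge(\ell-k)-\sum_t\frac1{\sigma_t}=Q-k .
\]
So $Q\le k+O(\Delta)$ by \eqref{eq:corr}. Next, $\ip{q_t}{r_t}=q_t(x[t])-1/\sigma_t$. Using \eqref{eq:cal} and $H\le\Lambda/R^3$, we obtain
\[
M=Q-\sum_t\ip{q_t}{r_t}\le Q+13\Lambda/R\le k+O(\Delta).
\]
Finally, an active round either has $\sigma_t\ge2$ and adds at least $\frac12$ to $Q$, or has $\sigma_t=1$ and adds $1$ to $M$. Hence $W\le2Q+M\le3k+O(\Delta)$.
\end{proof}

\subsection{Proofs of the Theorems}\label{apx:theorems}

\begin{lemma}\label{lem:epoch}
There are constants $c,c'\ge1$ with the following property. Let $n\ge2$, $x,y\in\Sigma^n$ and $\mu=\SLC(y)(\log n)^4$. Consider an epoch with budget $\Lambda$, in which $x$ and $y$ differ in $k'$ positions.
\begin{enumerate}
\item The expected number of mistakes in the epoch is at most $k'+c\mu^{1/6}\Lambda^{5/6}$.
\item If the epoch is complete and $\Lambda\ge c'\mu$, then $k'\ge\Lambda/4$.
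\end{enumerate}
\end{lemma}

\begin{proof}
The epoch has $M\le W\le\Lambda$, so both claims hold if $k'\ge\Lambda$. Assume $k'<\Lambda$, and let $x',y'$ be the factors of $x,y$ in the epoch. By Fact~\ref{fact:basic} and Lemma~\ref{lem:parse}, $y'$ has a parse with step $1$, size $O(\SLC(y))$ and depth $O(\log n)$. Proposition~\ref{prp:run} gives the first claim, and also $W\le3k'+c\mu^{1/6}\Lambda^{5/6}$. If $W=\Lambda$ and $c'\ge(4c)^6$, this yields $k'\ge\Lambda/4$.

It remains to exclude the other way of completing the epoch. In the SLP for $y'$ from Fact~\ref{fact:balance}, we can change a letter by copying the rules on one root-to-leaf path. This adds $O(\log n)$ rules and preserves the depth. Hence
\[
\LZC(x')\le\SLC(x')=O(\SLC(y)+k'\log n)=O(\mu\Lambda).
\]
For large enough $c'$ this is at most $\Lambda^2$.
\end{proof}

The resource bounds below come from Proposition~\ref{prp:time}.

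\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda_*$ be the last budget used. If $\Lambda_*>1$, the preceding epoch was complete, so Lemma~\ref{lem:epoch} gives $\Lambda_*/2\le\max(c'\mu,4k)$. Thus $\Lambda_*=O(\mu+k)$, which gives the bound on the state. The budgets grow geometrically, so summing the first claim of the lemma over the epochs gives
\[
M_{\RP}(x)\le k+O(\mu^{1/6}\Lambda_*^{5/6})=k+O(\mu+\mu^{1/6}k^{5/6}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Take $C=\max(c',(4c)^6)$. By Lemma~\ref{lem:epoch}, an epoch with $k'$ corrupted positions has at most $k'+\varepsilon\Lambda/4$ expected mistakes. If it is complete, then $\Lambda/4\le k'$, and this is at most $(1+\varepsilon)k'$. Only the last epoch can be incomplete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polylog}]
Guess arbitrarily in round $0$. On each block of rounds $[2^j,2^{j+1})$, run a fresh copy of $\RP_\Lambda$ with $\Lambda=(j+1)^6$. The blocks with $j\le\log\log n$ have total length $O(\log n)$. In any later block, the relevant factor of $y$ has $\mu=O(j^5)$ by Fact~\ref{fact:basic}. So for large $n$, Theorem~\ref{thm:budget} applies to that block with $\varepsilon=O(j^{-1/6})=O((\log\log n)^{-1/6})$. The additive terms sum to $O((\log n)^7)$.
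\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zip}]
Apply Proposition~\ref{prp:run} to the whole run, with the smaller of the two parses in Lemma~\ref{lem:parse} and with $\Lambda=\max(W,k)$. The bound $W\le3k+O(\mu^{1/6}\Lambda^{5/6})$ implies $\Lambda=O(k+\mu)$. The bound on $M$ then gives the claim.

For feasibility, store the history and the distributions $q_t$. By round $t$ only $\poly(t)$ tests have entered, and their weights lie in $[2^{-t},2^t]$. Compute each weight exactly and round it to a multiple of $2^{-2t}$. This meets the required precision, and makes $q_t$ a rational vector with $O(t+1)$ bits.
\end{proof}

\section{Compression Bound and Running Time}\label{apx:time}

Residuals vanish outside the few active rounds, so echo tests are easy to handle. The difficulty is to add up the votes of the copy tests, of which there is one for every shift. We count these tests in groups of nearly equal weight.

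\begin{lemma}\label{lem:count}
Suppose we are given SLPs for words $T,P$ over $\Sigma$ with $|P|\le|T|$, a non-empty set $E\subseteq[|P|]$, functions $c_j:\Sigma\to\{0,\dots,B\}$ for $j\in E$, and integers $a,b\ge0$. We can count the offsets $0\le o\le|T|-|P|$ such that
\[
|\{j\notin E:T[o+j]\ne P[j]\}|=a\qquad\text{and}\qquad\sum_{j\in E}c_j(T[o+j])=b
\]
in time polynomial in $a$, $B$, $|E|$, $\log|T|$ and the sizes of the SLPs.
\end{lemma}

\begin{proof}
Let $L=|E|B+1$. We may assume $b<L$, since otherwise the count is zero. We use blocks over a new alphabet. A block consists of a marker $\#$ followed by one letter for each pair $(\alpha,i)\in\Sigma\times[L]$, in a fixed order.
\begin{itemize}
\item In the \emph{ordinary} block for $\beta\in\Sigma$, the letter for $(\alpha,i)$ is $(\alpha,i,1)$ if $\alpha=\beta$, and $(\alpha,i,0)$ otherwise.
\item In the \emph{special} block for $j\in E$, the letter for $(\alpha,i)$ is $(\alpha,i,0)$ if $i<c_j(\alpha)$, and a new letter $\$$ otherwise.
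\end{itemize}
Two different ordinary blocks are at Hamming distance $2L$. The distance between the ordinary block for $\beta$ and the special block for $j$ is $c_j(\beta)+\sum_\alpha(L-c_j(\alpha))$.

Form $T'$ by replacing every letter of $T$ with its ordinary block. Form $P'$ from $P$ in the same way, but use the special blocks at the positions in $E$. SLPs for $T'$ and $P'$ can be built in polynomial time, by cutting the SLP for $P$ at the positions in $E$ and substituting blocks for letters.

Each letter of $T'$ determines its position within its block. So at an offset that is not a multiple of the block length, $P'$ mismatches everywhere. At the other offsets the markers match, so the distance is less than $|P'|$. For an offset $o$ with statistics $(a',b')$, the corresponding distance is $2La'+b'+b_0$, where
\[
b_0=\sum_{j\in E}\sum_{\alpha\in\Sigma}(L-c_j(\alpha))\ge2 .
\]
Since $0\le b'<L$, this distance determines $(a',b')$. The required count is therefore zero if $2La+b+b_0\ge|P'|$. Otherwise it is the number of offsets at distance exactly $2La+b+b_0$, which is a difference of two counts supplied by Fact~\ref{fact:ckw}.
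\end{proof}

\begin{proposition}\label{prp:time}
In round $t$ of an epoch with budget $\Lambda$, the state has size $\poly(\Lambda,\log(t+2))$, and the prediction and the update take $\poly(\Lambda,\log(t+2))$ time. In particular, they take time polynomial in the size of the state.
\end{proposition}

\begin{proof}
Fewer than $\Lambda$ earlier rounds of the epoch are active, so all weights lie in $[2^{-\Lambda},2^\Lambda]$. We will compute approximations $\tilde w_\tau$ that are multiples of $2^{-2\Lambda-3}$ and have relative error at most $1/\Lambda\le1/(W_t+1)$. Each coordinate of a residual is a multiple of $1/|\Sigma|!$, and there are polynomially many tests in $t$. Hence $v$, $u$ and $q_t$ have $O(\Lambda+\log(t+2))$ bits, regardless of the bit lengths of earlier predictions. The stored factorization has at most $\Lambda^2$ factors. This bounds the state.

The LZ77 factorization can be updated in time polynomial in its size and $\log(t+2)$, by the update rule of LZP \citep{Kosoy2026a}. Within the same time bound it can be converted into an SLP for any specified factor of $x[0:t]$, using the AVL grammars of \citet{Rytter2003}. (An LZ77 factor that overlaps its source is a prefix of a power of an earlier factor of the word, and is obtained by $O(\log(t+2))$ doublings.) It remains to compute $u$ and $v$, after which $\theta$ is found by sorting the coordinates of $v$.

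\emph{Calibration and echo tests.} There are $O(\Lambda\log(t+2))$ calibration tests. An echo test proposes a non-zero vector in round $t$ only if $t-d$ is active, so $O(\Lambda^2\log(t+2))$ echo tests contribute to $v$. The weight of each of these tests is a product over the active rounds. We compute it exactly from the state and round it.

\emph{Copy tests.} Fix an active round $s$ with $1\le s<t$, and a rate $\eta$. If the test with shift $d$ has not been dropped, then the logarithm of its weight is
\[
\sum_{\substack{s<t'<t\\ t'\text{ active}}}\ln\big(1+\eta\,r_{t'}(x[t'-d])\big).
\]
Each term lies in $[-1,1]$. For every active $t'$ and letter $\alpha$, compute an integer $\kappa_{t'}(\alpha)\in[0,16\Lambda^2]$ within distance $1$ of $8\Lambda^2\big(1+\ln(1+\eta\,r_{t'}(\alpha))\big)$. The sum $\sum_{t'}\kappa_{t'}(x[t'-d])$ determines the logarithm of the weight to within $1/(8\Lambda)$. Exponentiating and rounding gives an admissible $\tilde w_\tau$ that depends on $d$ only through this sum.

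Apply Lemma~\ref{lem:count} with $T=x[1:t]$, and with $P$ equal to $x[s+1:t]$ followed by an arbitrary letter. Position $j$ of $P$ stands for round $t'=s+1+j$. The offsets $o=0,\dots,s-1$ correspond to the shifts $d=s-o$, and $T[o+j]=x[t'-d]$. Let $E$ consist of the positions of the active rounds and the last position. At an active round $t'$, use the cost function $|\Sigma|\cdot\kappa_{t'}$. At the last position, let the cost of a letter be its index in $\{0,\dots,|\Sigma|-1\}$.

The statistic $a$ is now the number of inactive rounds in which the test was wrong, so the test has not been dropped exactly when $a\le\Lambda$. The statistic $b=O(\Lambda^3)$ determines both $\tilde w_\tau$ and the letter $x[t-d]$ for which the test votes. Counting the offsets for all pairs $(a,b)$ with $a\le\Lambda$ therefore gives the total vote of these tests. We repeat this for the $O(\Lambda\log(t+2))$ choices of $s$ and $\eta$.

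The last assertion of the proposition holds because the state contains $\Lambda$ in unary and $t$ in binary.
\end{proof}

\section{Proof of the Lower Bound}\label{apx:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such a predictor $\Pi$ exists. We may assume $\gamma<\frac14$, and we take the alphabet to be $\{\pm1\}$. Fix $s\ge\max(3,4c/\gamma)$ and $\delta=s\gamma/4$, and let $n=N^s$. Then $\lambda=n^{-1/4-\gamma/4}$, so that $\lambda n=n^{3/4-\gamma/4}$ and $\lambda n/\sqrt n\to\infty$.

Given a tensor, let $x\in\{\pm1\}^n$ list the signs of its entries in lexicographic order. We compute $M_\Pi(x)$ in polynomial time, and report a planted signal if $M_\Pi(x)\le n/2-\lambda n/5$.

If the tensor is $Z$, then $x$ is uniformly random. The numbers $\frac12-q_t(x[t])$ are bounded martingale differences whose sum is $M_\Pi(x)-n/2$. By Azuma's inequality, we report a signal with probability $o(1)$.

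If the tensor is $\lambda\xi^{\otimes s}+Z$, let $y$ list the entries of $\xi^{\otimes s}$ in the same order. The word for $\pm\xi^{\otimes(i+1)}$ is a concatenation of $N$ words, each of which is the word for $\xi^{\otimes i}$ or for $-\xi^{\otimes i}$. Hence $\SLC(y)\le2sN$, and the assumed regret is
\[
O(N^cn^{3/4-\gamma})=O(n^{3/4-3\gamma/4})=o(\lambda n).
\]
Given $\xi$, the events $x[t]=y[t]$ are independent. Each has probability $\Pr[\mathcal N(0,1)\le\lambda]\ge\frac12+\frac\lambda3$, since $\lambda\le1$. By Hoeffding's inequality, $d_H(x,y)\le n/2-\lambda n/4$ with probability $1-o(1)$. In that case $M_\Pi(x)\le n/2-\lambda n/5$ for large $N$, and we report a signal. This contradicts Conjecture~\ref{conj}.
\end{proof}

\end{document}
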